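\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Unbalanced elliptic beta integrals]
{Elliptic beta integrals without the balancing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the balancing condition, and the restriction on the number of
parameters, from the elliptic beta integral and its type I extensions to the
root systems $C_n$ and $A_n$. The general $C_n$ integral equals the usual
product of elliptic gamma functions times a Fredholm determinant, whose kernel
vanishes in the balanced case. This is a special case of transformations,
proved for both root systems, which contain those of Rains. They follow from
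elliptic analogues of the Borodin--Okounkov--Geronimo--Case formula, valid for
general analytic weights.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The elliptic beta integral is due to Spiridonov \cite{S1}. Its type I
extensions to the root systems $C_n$ and $A_n$ were conjectured in \cite{DS}
and \cite{S2}. They were proved by Rains \cite{R} and, by elementary means, by
Spiridonov \cite{S3}. The $C_n$ formula says that the integral
$I_n(t_1,\dots,t_F)$, written out in (\ref{In}) below, equals
$\prod_{a<b}\Gamma(t_at_b)$ provided that
$$
F=2n+4,\qquad t_1\cdots t_F=pq .
$$
Rains proved more. If $F=2n+2m+4$ and $t_1\cdots t_F=(pq)^{m+1}$, then $I_n$ is
the same product times an $m$-fold integral, and there is a similar result for
$A_n$. Later work added determinant formulas \cite{RS,IN} and lens space
versions \cite{S4,KY}. All these results assume a balancing condition, which
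makes the ratios of shifted integrands elliptic. It can be altered by
adjoining the parameters $\pm\sqrt{pq}$, which drop out of the integrand
\cite{SV}. We know of no earlier evaluation or transformation in which the
product of the parameters is free.

Here we drop both hypotheses. For all $n$ and $F$, and with no relation among
the $t_a$, we prove that
$$
I_n(t_1,\dots,t_F)=\prod_{a<b}\Gamma(t_at_b)\;\det(1+K),
$$
where $K$ is an explicit integral operator on a circle (Theorem \ref{thm-det}).
Its kernel is proportional to
$$
1-\frac{t_1\cdots t_F}{pq}\Big(-\frac{\sqrt{pq}}{y}\Big)^{2n+4-F},
$$
so it vanishes exactly under the two hypotheses above. The formula is a special
case of a transformation between any two ranks $n$ and $m$, which also involves
an arbitrary function (Theorem \ref{thm-C}). Theorem \ref{thm-A} is the
counterpart for type $A$, where the two families of parameters may even differ
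in size. Theorems 1--3 of \cite{S3} and the two type I transformations of
\cite{R} are special cases, and they are not used in the proofs.

We start from the Toeplitz determinant formula of Geronimo and Case \cite{GC}
and Borodin and Okounkov \cite{BO}, and from its symplectic version due to
Basor and Ehrhardt \cite{BE}. We extend these formulas by an arbitrary function
and then apply a Gaussian operator. The idea of Gaussian averaging of the
Borodin--Okounkov formula is Murthy's \cite{Mu}. For type I integrals the
outcome is a convergent series built from theta functions with the single base
$pq$. This series has an evident inversion symmetry, which gives the
transformations.

Throughout, $|p|,|q|<1$ and $r=pq$. We put
$(u;p)_\infty=\prod_{j\ge0}(1-up^j)$, $\kappa=(p;p)_\infty(q;q)_\infty$ and
$$
\theta(u;p)=(u;p)_\infty(p/u;p)_\infty,\qquad
\Gamma(u)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/u}{1-p^jq^ku}.
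$$
Thus $\theta(p/u;p)=\theta(u;p)=-u\,\theta(1/u;p)$ and $\Gamma(u)\Gamma(r/u)=1$.
Several arguments, or signs $\pm$ in an argument, denote a product over all
choices. The unit circle is $\T$, and $[dz]=\prod_i dz_i/(2\pi{\rm i}z_i)$.
For $|r|<|u|<1$,
\begin{equation}\label{logs}
\Gamma(u)=\exp\sum_{k\ge1}\frac{u^k-r^ku^{-k}}{k(1-p^k)(1-q^k)},\qquad
\theta(u;r)=\exp\Big(-\sum_{k\ge1}\frac{u^k+r^ku^{-k}}{k(1-r^k)}\Big).
\end{equation}
We shall need the numbers
$$
f_k=-\frac{p^k}{1-p^k}-\frac{q^k}{1-q^k},\qquad
h_k=\frac1{1-f_k}=\frac{(1-p^k)(1-q^k)}{1-r^k},
$$
and the function
$$
\Lambda(u)=\frac{\theta(u^\pm;r)}{\theta(pu,qu;r)}=\Lambda(1/u)=\Lambda(ru).
$$
For $\max(|p|,|q|)<|u^{\pm1}|$ we have
\begin{align}
\frac1{\Gamma(u^\pm)}=\theta(u;p)\theta(1/u;q)
&=(1-u)(1-u^{-1})\exp\sum_{k\ge1}\frac{f_k}{k}(u^k+u^{-k}),\label{f}\\
\Lambda(u)&=(1-u)(1-u^{-1})\exp\sum_{k\ge1}\frac{1-h_k}{k}(u^k+u^{-k}).\label{h}
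\end{align}
The corresponding constants are
$$
\exp\sum_{k\ge1}\frac{f_k}k=\kappa,\qquad
\exp\sum_{k\ge1}\frac{1-h_k}k=\frac{(r;r)_\infty^2}{(p;r)_\infty(q;r)_\infty}=:\gamma .
$$
Theta functions such as $\theta(pu;r)=(pu;r)_\infty(q/u;r)_\infty$ are read as
products when $r=0$.

\section{Kernel functions and a Gaussian operator}

For $z=(z_1,\dots,z_N)$ and $y=(y_1,\dots,y_\ell)$ we introduce four kernels:
\begin{align*}
\Delta^A(z;y)&=\frac{\prod_{i,j}\Gamma((z_i/y_j)^\pm)}
{\prod_{i<j}\Gamma((z_i/z_j)^\pm)\prod_{i<j}\Gamma((y_i/y_j)^\pm)},\\
\Delta^C(z;y)&=\frac{\prod_{i,j}\Gamma(z_i^\pm y_j^\pm)}
{\prod_i\Gamma(z_i^{\pm2})\prod_{i<j}\Gamma(z_i^\pm z_j^\pm)
\prod_{i<j}\Gamma(y_i^\pm y_j^\pm)},\\
\Lambda^A(z;y)&=\frac{\prod_{i<j}\Lambda(z_i/z_j)\prod_{i<j}\Lambda(y_i/y_j)}
{\prod_{i,j}\Lambda(z_i/y_j)},\\
\Lambda^C(y)&=\prod_{i<j}\frac{\Lambda(y_i/y_j)}{\Lambda(y_iy_j)}
\prod_i\frac{\theta(py_i^2,qy_i^2;r^2)}{\theta(y_i^2;r)}.
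\end{align*}
For $\ell=0$ the first two are the usual type I densities. In general they are
elliptic versions of the eigenvalue densities for unitary and orthosymplectic
supergroups, see \cite{Ki}. As in \cite{AHL}, we put the two families of
variables on different circles.

\begin{lemma}\label{bound}
Let $\rho>0$, $0<\delta<\rho^2<1$ and $\nu\ge0$. There is a constant $C$ such
that for $|p|,|q|\le\delta$, $|N-\ell|\le\nu$, $z\in\T^N$ and
$y\in(\rho\T)^\ell$,
$$
|\Delta^A(z;y)|,\ |\Delta^C(z;y)|,\ |\Lambda^A(z;y)|\le C^{\ell+1}\ell^\ell,
\qquad |\Lambda^C(y)|\le C^{\ell+1}\ell^{\ell/2}.
$$
\end{lemma}

\begin{proof}
The kernels are holomorphic in $|p|,|q|<\rho^2$. By the maximum principle we may
assume $|p|=|q|=\delta$. For a base $\lambda$ put
$\langle u\rangle_\lambda=|u|^{-1/2}|\theta(u;\lambda)|=\langle1/u\rangle_\lambda$ and
$$
W_\lambda(a;b)=\frac{\prod_{i<j}\langle a_i/a_j\rangle_\lambda
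\prod_{i<j}\langle b_i/b_j\rangle_\lambda}{\prod_{i,j}\langle a_i/b_j\rangle_\lambda}.
$$
Suppose that there are $k$ points $a_i$ and $k+O(1)$ points $b_j$, all on
finitely many fixed circles, and that no $|a_i/b_j|$ is an integer power of
$|\lambda|$. We claim that
\begin{equation}\label{W}
W_\lambda(a;b)\le C^{k+1}k^{k/2}.
\end{equation}
Adding $O(1)$ fixed distinct points on a new circle of generic radius changes
$W_\lambda$ by a factor between $C^{-k-1}$ and $C^{k+1}$. So we may assume that
both families have $k$ points. Put $\Pi=\prod_ia_i/b_i$. The Frobenius
determinant, with all theta functions in base $\lambda$, is
$$
\theta(\alpha)\det\frac{\theta(\alpha a_i/b_j)}{\theta(\alpha)\theta(a_i/b_j)}
=\theta(\alpha\Pi)\,
\frac{\prod_{i<j}(a_j/b_j)\theta(a_i/a_j)\theta(b_j/b_i)}{\prod_{i,j}\theta(a_i/b_j)}.
$$
The last fraction has modulus $|\Pi|^{-1/2}W_\lambda$. Average over the circle
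$|\alpha|=|\lambda|^{1/2}$. The mean of $\theta(\alpha\Pi)$ is
$1/(\lambda;\lambda)_\infty$ and the matrix entries are bounded, so Hadamard's
inequality gives (\ref{W}).

Now $|\Delta^A(z;y)|=W_p(z;y)W_q(z;y)$ by (\ref{f}). Since
$|p\Lambda(u)|=\langle u\rangle_r^2/(\langle pu\rangle_r\langle p/u\rangle_r)$,
we also have
$$
|\Lambda^A(z;y)|=W_r(z,py;\,pz,y)\,\langle p\rangle_r^{N+\ell}\,
|p|^{(N+\ell-(N-\ell)^2)/2}.
$$
This gives two of the bounds. For the other two, apply the same argument to the
right-hand sides of
\begin{align*}
\Delta^C(z;y)^2&=\Delta^A(z,z^{-1};y,y^{-1})\,
\frac{\prod_j\Gamma(y_j^{\pm2})}{\prod_i\Gamma(z_i^{\pm2})},\\
\prod_{i<j}\frac{\Lambda(y_i/y_j)^2}{\Lambda(y_iy_j)^2}
&=\Lambda^A(y^{-1};y)\prod_i\Lambda(y_i^2),
\end{align*}
and note that all the one-variable factors are bounded.
\end{proof}

The lemma gives the locally uniform convergence of all the series of integrals
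defined below.

Next let $c_k$ be indeterminates, put $\partial_k=\partial/\partial c_k$, and let
$D_1,D_2,\dots$ be polynomials in the $\partial_k$. The number $f_k$ vanishes to
order $k$ at $p=q=0$. Hence $\G=\exp(\sum_kf_kD_k)$ takes a formal power series
in $c$ to a formal power series in $c,p,q$, and each coefficient of the result
is a finite linear combination of the original coefficients. It follows that
$\G$ commutes with integration over our contours. It also commutes with the
summation of any series that converges locally uniformly whenever all but
finitely many $c_k$ are set to zero. With $h=1/(1-f)$ we have
\begin{align}
e^{f\partial_c^2/(2k)}\,e^{kc^2/2+vc}
&=h^{1/2}\exp\frac{h(kc+v)^2-v^2}{2k},\label{g1}\\
e^{f\partial_c\partial_{c'}/k}\,e^{kcc'+vc+v'c'}
&=h\exp\frac{h(kc+v')(kc'+v)-vv'}{k},\label{g2}
\end{align}
because in each line both sides solve the same heat equation in $f$ and agree
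at $f=0$.

Finally we fix notation for operators on the Hilbert space with orthonormal
basis $\ep_0,\ep_1,\dots$. Let $P_n$ be the projection on the span of
$\ep_0,\dots,\ep_{n-1}$, and $Q_n=1-P_n$. For a function
$\alpha=\sum_k\alpha_kz^k$ holomorphic in $\C^*$, put
$$
T(\alpha)=(\alpha_{i-j}),\qquad G(\alpha)=(\alpha_{-i-j-2}).
$$
The operator $G(\alpha)$ is of trace class. Let $w=w_+w_-$, where $\log w_\pm$
is a polynomial in $z^{\pm1}$ without constant term. Then $L=T(w_+)$ and
$U=T(w_-)$ are lower and upper unitriangular, and
\begin{equation}\label{WH}
UT(\alpha)=T(w_-\alpha),\qquad T(\alpha)L=T(\alpha w_+).
\end{equation}
Call $R$ \emph{admissible} if it is block diagonal, with finitely many finite
unitriangular blocks followed by a block $Q_NL^{-1}Q_N$. Then $RL$ is block
lower triangular, and its last diagonal block is the identity. Hence
\begin{equation}\label{RL}
\det RL=1 .
\end{equation}

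\section{A $C_n$ integral with a general weight}

We take a weight and a radius $\rho$ such that
$$
w(z)=\exp\sum_{k\ge1}c_k(z^k+z^{-k}),\qquad
\max\big(\limsup|c_k|^{1/k},|p|^{1/2},|q|^{1/2}\big)<\rho<1 .
$$
For $n\ge0$ and a function $\zeta$ holomorphic in $\C^*$, we define
\begin{multline}\label{JC}
J_n(w;\zeta)=\sum_{\ell\ge0}\frac{\kappa^{n+2\ell}}{2^{n+\ell}(n+\ell)!\,\ell!}\\
\times\int_{\T^{n+\ell}\times(\rho\T)^\ell}\Delta^C(z;y)\prod_{i=1}^{n+\ell}w(z_i)
\prod_{j=1}^\ell\frac{1-\zeta(y_j)}{w(y_j)}\,[dz][dy].
\end{multline}
For $\zeta=1$ only the term $\ell=0$ remains, and it is the $n$-fold type I
integral with weight $w$. We also put
\begin{gather*}
\psi(x)=x^{2n+2}\exp\sum_{k\ge1}h_kc_k(x^k-x^{-k}),\\
E(w)=\prod_{k\ge1}h_k^{1/2}\exp\Big(\frac{kh_kc_k^2}2-\frac{h_{2k}c_{2k}}{h_k}
+\frac{h_{2k}h_k^{-2}-1}{4k}\Big),
\end{gather*}
where $h_k^{1/2}$ is the branch equal to $1$ at $p=q=0$.

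\begin{theorem}\label{thm-wC}
\begin{equation}\label{BOC}
J_n(w;\zeta)=E(w)\sum_{\ell\ge0}\frac{(-\gamma)^\ell}{\ell!}
\int_{(\rho\T)^\ell}\Lambda^C(x)\prod_{i=1}^\ell\zeta(x_i)\psi(x_i)\,[dx].
\end{equation}
\end{theorem}

\begin{proof}
First let $p=q=0$, and let only finitely many $c_k$ be nonzero. Write $P=P_n$,
$Q=Q_n$, $\beta=(1-\zeta)/w$ and $\varphi_k(z)=z^{k+1}-z^{-k-1}$. The operator
$M=T(w)-G(w)$ has entries $-\frac12\int\varphi_i\varphi_jw\,[dz]$. It is the
matrix of multiplication by $w$ on the span of the $\varphi_k$, so
$M^{-1}=T(1/w)-G(1/w)$.

We have $\sum_{k\ge0}\varphi_k(z)y^{k+1}=\varphi_0(z)/(y+y^{-1}-z-z^{-1})$.
The Cauchy--Vandermonde determinant in the variables $z_i+z_i^{-1}$ and
$y_j+y_j^{-1}$ therefore gives $\Delta^C=(-1)^{n+\ell}D^2$, where $D$ is the
determinant with rows
$$
\Big(\varphi_0(z_i),\dots,\varphi_{n-1}(z_i),\
\sum_{k\ge n}\varphi_k(z_i)y_1^{k+1},\dots,\sum_{k\ge n}\varphi_k(z_i)y_\ell^{k+1}\Big).
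$$
Let $I=\{0,\dots,n-1\}$, and let $S,S'$ run over the $\ell$-element subsets of
$\{n,n+1,\dots\}$. Expand both copies of $D$ by the Cauchy--Binet formula, and
integrate over $z$ and $y$ by Andr\'eief's formula. The $\ell$-th term of
(\ref{JC}) becomes
$$
\sum_{S,S'}\det M_{I\cup S,I\cup S'}\det G(\beta)_{S',S}
=\sum_S\det\big(MP+MG(\beta)Q\big)_{I\cup S,I\cup S}.
$$
Summing over $\ell$, we get
\begin{equation}\label{minors}
J_n(w;\zeta)=\det\big(MP+(1+MG(\beta))Q\big).
\end{equation}

Since $w_-(z)=w_+(1/z)$, we have $UG(\alpha)L=G(\alpha w_+^2)$. Together with
(\ref{WH}) this gives
$$
M^{-1}+G(\beta)=T(1/w)-G(\zeta/w)=U^{-1}YL^{-1},\qquad Y=1-G(\zeta w_+/w_-).
$$
Hence the operator in (\ref{minors}) equals $MU^{-1}(P+YQ)R$, where
$R=PUP+QL^{-1}Q$ is admissible. By (\ref{RL}), its determinant is
$\det(L^{-1}MU^{-1})\det(P+YQ)$. The first factor is known
\cite[Proposition 3.3]{BE}:
$$
\det(L^{-1}MU^{-1})=\det\big(T(1/w)M\big)=\exp\sum_{k\ge1}\big(kc_k^2/2-c_{2k}\big).
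$$
The second factor is
$$
\det\big(1-QG(\zeta w_+/w_-)Q\big)=\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}
\int_{(\rho\T)^\ell}\det\frac1{1-x_ix_j}\prod_{i=1}^\ell\zeta(x_i)\psi(x_i)\,[dx].
$$
By Cauchy's formula the inner determinant is $\Lambda^C(x)$ at $p=q=0$. This
proves (\ref{BOC}) for $p=q=0$.

Now regard that identity as one of power series in the $c_k$, and apply
$$
\G=\exp\sum_{k\ge1}\frac{f_k}{2k}(\partial_k^2+\partial_{2k}).
$$
On the left, the integrand depends on $c$ through $\exp\sum_kc_ku_k$, where
$$
u_k=\sum_i(z_i^k+z_i^{-k})-\sum_j(y_j^k+y_j^{-k}).
$$
So $\G$ multiplies it by $\exp\sum_kf_k(u_k^2+u_{2k})/(2k)$. By (\ref{f}), this
turns $\Delta^C|_{p=q=0}$ into $\kappa^{n+2\ell}\Delta^C$.

On the right, put $v_k=\sum_i(x_i^k-x_i^{-k})$. Let $e_k=1$ and
$\eta_k=1/h_{k/2}$ for even $k$, and let $e_k=\eta_k=0$ for odd $k$. The
integrand, including the prefactor, depends on $c$ through
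$\exp\sum_k(kc_k^2/2+(v_k-e_k)c_k)$. The first order part of $\G$ shifts $c_k$
by $f_{k/2}/k$ for even $k$. Thus (\ref{g1}) transforms this exponential into
\begin{multline*}
\prod_{k\ge1}h_k^{1/2}\exp\frac{h_k(kc_k+v_k-\eta_k)^2-(v_k-e_k)^2}{2k}\\
=E(w)\exp\Big(\sum_kh_kc_kv_k\Big)
\exp\sum_k\Big(\frac{(h_k-1)v_k^2}{2k}-\frac{(p^k+q^k)v_{2k}}{2k(1+r^k)}\Big).
\end{multline*}
The middle factor produces the functions $\psi(x_i)$. In the last factor, the
terms with two different variables restore $\Lambda(x_i/x_j)/\Lambda(x_ix_j)$
from its value at $p=q=0$, by (\ref{h}). The terms with a single variable
$u=x_i^2$ give
$$
\gamma\exp\sum_{k\ge1}\frac1k\Big(\frac{r^k(u^k+u^{-k})}{1-r^k}
-\frac{(p^k+q^k)(u^k+r^ku^{-k})}{1-r^{2k}}\Big)
=\gamma\,(1-u)\frac{\theta(pu,qu;r^2)}{\theta(u;r)}.
$$
Altogether $\Lambda^C|_{p=q=0}$ is turned into $\gamma^\ell\Lambda^C$.

Thus the two sides of (\ref{BOC}) have the same Taylor series in $c,p,q$. When
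only finitely many $c_k$ are nonzero, Lemma \ref{bound} shows that both sides
are holomorphic in these $c_k$ and in $|p|,|q|<\rho^2$. So they are equal. For
general $w$, truncate the series for $\log w$ and pass to the limit, which the
same lemma permits.
\end{proof}

\begin{remark}
For $p=q=0$ and $\zeta=1$ this is \cite[Proposition 4.1]{BE}. The use of
triangular factors goes back to \cite{BW}. For any $p,q$, the theorem gives the
strong Szeg\H{o} asymptotics $J_n(w;1)=E(w)(1+O(\rho^{2n}))$ as $n\to\infty$.
\end{remark}

\section{The unbalanced $C_n$ integral}

Let $r\ne0$ and fix $\sqrt r$. We take any number $F\ge0$ of parameters with
\begin{equation}\label{annulus}
|r|^{1/2}<|t_a|<1,\qquad a=1,\dots,F,
\end{equation}
and impose no relation among them. The parameters $t_a'=\sqrt r/t_a$ satisfy the
same inequalities. Put $w_t(z)=\prod_a\Gamma(t_az^\pm)$ and
\begin{equation}\label{In}
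I_n(t)=J_n(w_t;1)=\frac{\kappa^n}{2^nn!}\int_{\T^n}
\prod_{i<j}\frac1{\Gamma(z_i^\pm z_j^\pm)}
\prod_{i=1}^n\frac{\prod_{a=1}^F\Gamma(t_az_i^\pm)}{\Gamma(z_i^{\pm2})}\,[dz].
\end{equation}
From now on $\rho$ is taken sufficiently close to $1$.

\begin{theorem}\label{thm-C}
For all $n,m\ge0$ and every $\zeta$ holomorphic in $\C^*$,
$$
J_n(w_t;\zeta)=\prod_{1\le a<b\le F}\Gamma(t_at_b)\;J_m(w_{t'};\zeta'),
$$
where
\begin{equation}\label{mu}
\zeta'(y)=\mu(y)\,\zeta(\sqrt r/y),\qquad
\mu(y)=\frac{t_1\cdots t_F}{r^{m+1}}\Big(-\frac{\sqrt r}y\Big)^{2n+2m+4-F}.
\end{equation}
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm-wC} to both sides. Primes mark the quantities attached
to $m$ and $t'$. Put $\pi_k=\sum_at_a^k$ and $g_k=\pi_k-r^k\pi_{-k}$. By
(\ref{logs}),
$$
c_k=\frac{g_k}{k(1-p^k)(1-q^k)},\qquad
\psi(x)=x^{2n+2}\prod_{a=1}^F\frac{\theta(t_a/x;r)}{\theta(t_ax;r)}.
$$
By (\ref{annulus}), $\psi$ and $\psi'$ have no poles in $|r|^{1/2}\le|x|\le1$.
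The kernel $\Lambda^C$ has no poles when all $|x_i|$ equal one number in the
interval $(|r|^{1/2},1)$. Hence each integral in (\ref{BOC}) is independent of
the radius in this interval.

Substitute $x_i\to\sqrt r/x_i$. This preserves the interval and the measure. It
also preserves $\Lambda^C$, because $\Lambda(r/u)=\Lambda(u)$,
$\theta(r/u;r)=\theta(u;r)$ and $\theta(pr/u,qr/u;r^2)=\theta(qu,pu;r^2)$.
Moreover,
$$
\psi'(\sqrt r/x)=\frac{r^{m+1}}{x^{2m+2}}\prod_a\frac{\theta(x/t_a;r)}{\theta(r/(t_ax);r)}
=\frac{r^{m+1}(-x)^{F-2n-2m-4}}{t_1\cdots t_F}\,\psi(x).
$$
Therefore $(\zeta'\psi')(\sqrt r/x)=(\zeta\psi)(x)$, and the two series
(\ref{BOC}) agree term by term.

It remains to compare the prefactors. We have $g_k'=r^{k/2}(\pi_{-k}-\pi_k)$, so
$$
g_k^2-g_k'^2=(1-r^k)(\pi_k^2-r^k\pi_{-k}^2),\qquad
g_{2k}-g_{2k}'=(1+r^k)(\pi_{2k}-r^k\pi_{-2k}).
$$
Since $h_{2k}/h_k=(1+p^k)(1+q^k)/(1+r^k)$, it follows that
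$$
\frac{E(w_t)}{E(w_{t'})}=\exp\sum_{k\ge1}
\frac{\pi_k^2-\pi_{2k}-r^k(\pi_{-k}^2-\pi_{-2k})}{2k(1-p^k)(1-q^k)}.
$$
As $|r|<|t_at_b|<1$, this equals $\prod_{a<b}\Gamma(t_at_b)$ by (\ref{logs}).
\end{proof}

The choice $m=0$ gives the generalization of the beta integral announced in the
introduction.

\begin{theorem}\label{thm-det}
Let $n,F\ge0$ be arbitrary, assume (\ref{annulus}), and let $\mu$ be given by
(\ref{mu}) with $m=0$. Then
\begin{equation}\label{main}
I_n(t)=\prod_{1\le a<b\le F}\Gamma(t_at_b)\;\det(1+K),
\end{equation}
where $K$ is the integral operator on $L^2(\rho\T,[dy])$ with kernel
$$
K(y,y')=(1-\mu(y))\,\frac{\kappa^2yy'}2\prod_{a=1}^F\Gamma(\sqrt r\,t_ay^\pm)
\int_\T\frac{\prod_{a=1}^F\Gamma(\sqrt r\,t_a^{-1}z^\pm)\;[dz]}
{\Gamma(z^{\pm2})\,\theta(yz^\pm;p)\,\theta(y'z^\pm;q)}.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm-C} we must show that $J_0(w_{t'};\mu)=\det(1+K)$. Put
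$e_p(a,b)=a^{-1}\theta(ab^\pm;p)$. Then $1/\Gamma(a^\pm b^\pm)=e_p(a,b)e_q(a,b)$
by (\ref{f}). The elliptic Cauchy determinant is
$$
\det\frac1{e_p(y_i,z_j)}=(-1)^{\ell(\ell-1)/2}
\frac{\prod_{i<j}e_p(y_i,y_j)e_p(z_i,z_j)}{\prod_{i,j}e_p(y_i,z_j)}.
$$
For $N=\ell$ it gives
$$
\Delta^C(z;y)=\det\frac1{e_p(y_i,z_j)}\,\det\frac1{e_q(y_i,z_j)}\,
\prod_i\frac1{\Gamma(z_i^{\pm2})}.
$$
Also $1/w_{t'}(y)=\prod_a\Gamma(\sqrt r\,t_ay^\pm)$. Integrating over $z$ by
Andr\'eief's formula, we turn (\ref{JC}) into the Fredholm series
$\sum_\ell\frac1{\ell!}\int\det K(y_i,y_j)\,[dy]$.
\end{proof}

\begin{remark}
For $F=2n+4$ the function $\mu=t_1\cdots t_F/pq$ is constant, and (\ref{main})
is an expansion in powers of $1-\mu$. At $\mu=1$ we get $K=0$, which gives
Theorems 1 and 2 of \cite{S3}. More generally, let $F=2n+2m+4$,
$t_1\cdots t_F=r^{m+1}$ and $\zeta=1$ in Theorem \ref{thm-C}. Then $\zeta'=1$ and
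$I_n(t)=\prod_{a<b}\Gamma(t_at_b)I_m(t')$, which is \cite[Theorem 3.1]{R}. In
both cases (\ref{annulus}) cuts out a nonempty open part of the balancing
hypersurface, and the rest follows by analytic continuation. Our computation of
$E(w_t)/E(w_{t'})$ is of the same kind as the large rank comparisons made by
Dolan and Osborn \cite{DO}.
\end{remark}

\begin{remark}
Condition (\ref{annulus}) allows circles to serve as contours on both sides.
The function $I_n$ is meromorphic in all $t_a\in\C^*$ (see the appendix of
\cite{R}), so it is determined by (\ref{main}).

For real $0<p,q<1$ the continuation of the determinant is explicit. Suppose that
the numbers $t_a^{\pm1}$ have pairwise distinct arguments. Replace $\T$ by a
smooth curve $\mathcal C=\{\varrho(\phi)e^{{\rm i}\phi}\}$ with
$\varrho(\phi)\varrho(-\phi)=1$ and
$|t_a'|<\varrho(\arg t_a')<\rho|t_a'|/r$, and replace $\rho\T$ by
$\rho\,\mathcal C$. If the $t_a$ move radially out of the annulus and $\varrho$
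moves with them, no pole meets either contour. Hence (\ref{main}) holds with
these contours for arbitrary $|t_a|$.
\end{remark}

\section{An $A_n$ integral with a general weight}

Now we take $w(z)=\exp\sum_{k\ne0}c_kz^k$, with
$\limsup|c_{\pm k}|^{1/k}<\rho<1$ and $|p|,|q|<\rho^2$. For $n\in\Z$, an integer
$d\ge0$ and $\zeta$ holomorphic in $\C^*$, we define
\begin{multline}\label{JA}
J_{n,d}(w;\zeta)=\sum_{\ell\ge\max(0,-n)}\frac{\kappa^{n+2\ell}}{(n+\ell)!\,\ell!}\\
\times\int_{\T^{n+\ell}\times(\rho\T)^\ell}\Delta^A(z;y)
\prod_{i=1}^{n+\ell}\frac{w(z_i)}{z_i^d}
\prod_{j=1}^\ell\frac{y_j^d(1-\zeta(y_j))}{w(y_j)}\,[dz][dy].
\end{multline}
We also put
$$
\chi(x)=x^{-n}\exp\sum_{k\ge1}h_k(c_{-k}x^{-k}-c_kx^k),\qquad
E^A(w)=\prod_{k\ge1}h_k\exp(kh_kc_kc_{-k}).
$$

\begin{theorem}\label{thm-wA}
\begin{multline}\label{BOA}
J_{n,d}(w;\zeta)=(-1)^{nd}E^A(w)\sum_{\ell\ge0}\frac{\gamma^{d+2\ell}}{(d+\ell)!\,\ell!}\\
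\times\int_{\T^{d+\ell}\times(\rho\T)^\ell}\Lambda^A(x;y)\prod_{i=1}^{d+\ell}\chi(x_i)
\prod_{j=1}^\ell\frac{\zeta(y_j)}{\chi(y_j)}\,[dx][dy].
\end{multline}
\end{theorem}

\begin{proof}
Again we begin with $p=q=0$ and finitely many nonzero $c_k$. In this case
$\Delta^A=\Lambda^A$. Let $\Phi_n(\alpha,\beta)$ be the series (\ref{JA}) with
general weights $\alpha(z_i)$ and $\beta(y_j)$ holomorphic in $\C^*$. Put
$\xi=1-\zeta$, $\omega=w_-/w_+$ and $Z=\exp\sum_{k\ge1}kc_kc_{-k}$. We must prove
\begin{equation}\label{sym}
\Phi_n(z^{-d}w,\,z^d\xi/w)=(-1)^{nd}Z\,\Phi_d(z^{-n}\omega,\,z^n\zeta/\omega).
\end{equation}

For $n\ge0$, apply the Cauchy--Vandermonde formula to $(z,y)$ and to
$(z^{-1},y^{-1})$. It expresses $\Delta^A$ as the product of the two
determinants with rows
$$
\Big(1,z_i,\dots,z_i^{n-1},\ \sum_{k<0}(z_i/y_j)^k\Big),\qquad
\Big(1,z_i^{-1},\dots,z_i^{1-n},\ -\sum_{k\ge n}(y_j/z_i)^k\Big),
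$$
where $j=1,\dots,\ell$ labels the last columns. The expansion that led to
(\ref{minors}) now gives
\begin{equation}\label{Phi+}
\Phi_n(\alpha,\beta)=\det\big(T(\alpha)P_n+(1-H(\alpha,\beta))Q_n\big),
\end{equation}
with the trace class operator
$$
H(\alpha,\beta)=T(\alpha\beta)-T(\alpha)T(\beta)
=\Big(\sum_{k<0}\alpha_{i-k}\beta_{k-j}\Big).
$$
Inverting all variables and exchanging the two families shows that
$\Phi_{-\nu}(\alpha,\beta)=\Phi_\nu(\beta(1/z),\alpha(1/z))$. After
transposition we obtain, for $\nu>0$,
\begin{equation}\label{Phi-}
\Phi_{-\nu}(\alpha,\beta)=\det\big(P_\nu T(\beta)+Q_\nu(1-H(\alpha,\beta))\big).
\end{equation}

Put $V=UL^{-1}U^{-1}$ and
\begin{align*}
X&=1-H(w,\xi/w)=T(\zeta)+T(w)T(\xi/w),\\
X'&=1-H(\omega,\zeta/\omega)=T(\xi)+T(\omega)T(\zeta/\omega).
\end{align*}
Since $T(w)=UL$ and $T(\omega)=UL^{-1}$, relations (\ref{WH}) give
\begin{equation}\label{V}
\begin{gathered}
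V=T(\omega)U^{-1},\qquad VT(w)=U,\\
VX=T(\omega)T(\zeta/w_-)+T(\xi/w_+)=X'L^{-1}.
\end{gathered}
\end{equation}
Widom's formula \cite{W} says that $\det(T(w)T(1/w))=\det(ULU^{-1}L^{-1})=Z$.
Combining it with (\ref{RL}), we get
\begin{equation}\label{Z}
\det(V^{-1}YR)=\det(RL)\det(L^{-1}V^{-1})\det Y=Z\det Y
\end{equation}
whenever $R$ is admissible and $Y-1$ is of trace class. Note also that
$1-H(z^{-d}w,z^d\xi/w)$ is $X$ with its first $d$ rows and columns deleted.

Let $n\ge0$. Consider the operators $\mathcal B$ and $Y$ whose columns, in
order, are
\begin{align*}
\mathcal B:&\quad \ep_j\ (j<d),&&T(w)\ep_j\ (j<n),&&X\ep_j\ (j\ge n+d),\\
Y:&\quad T(\omega)\ep_j\ (j<d),&&\ep_j\ (j<n),&&X'\ep_j\ (j\ge n+d).
\end{align*}
By (\ref{Phi+}), $\det\mathcal B$ is the left-hand side of (\ref{sym}). In the
same way, after exchanging the first two groups of columns,
$\det Y=(-1)^{nd}\Phi_d(z^{-n}\omega,z^n\zeta/\omega)$. By (\ref{V}) we have
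$V\mathcal B=YR$, where $R$ is the admissible operator with blocks
$P_dU^{-1}P_d$, $P_nUP_n$ and $Q_{n+d}L^{-1}Q_{n+d}$. So (\ref{Z}) proves
(\ref{sym}).

Let $n=-\nu<0$. By (\ref{Phi+}),
$\Phi_d(z^\nu\omega,z^{-\nu}\zeta/\omega)=\det Y$, where $Y$ now has the columns
$$
T(\omega)\ep_{\nu+j}\ (j<d),\qquad
\big(X'-T(\omega)P_\nu T(\zeta/\omega)\big)\ep_j\ (j\ge d).
$$
Take $R=P_d+Q_dL^{-1}Q_d$. By (\ref{V}), the columns of $V^{-1}YR$ are
$$
U\ep_{\nu+j}\ (j<d),\qquad \big(X-UP_\nu U^{-1}T(\zeta)\big)\ep_j\ (j\ge d).
$$
Multiply on the left by $P_\nu L^{-1}U^{-1}+Q_\nu$, which has determinant $1$.
The columns become
$$
Q_\nu U\ep_{\nu+j}\ (j<d),\qquad \big(P_\nu T(\xi/w)+Q_\nu X\big)\ep_j\ (j\ge d).
$$
The first $d$ columns form a unitriangular block in the rows
$\nu,\dots,\nu+d-1$ and vanish elsewhere. Expanding along them gives
$(-1)^{\nu d}$ times the determinant (\ref{Phi-}) for $\alpha=z^{-d}w$ and
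$\beta=z^d\xi/w$. Together with (\ref{Z}), this proves (\ref{sym}) for $n<0$.

To restore $p$ and $q$, apply $\G=\exp\sum_{k\ge1}f_k\partial_k\partial_{-k}/k$
to (\ref{sym}). On the left the integrand is multiplied by
$\exp\sum_{k\ge1}f_ku_ku_{-k}/k$, where $u_k=\sum_iz_i^k-\sum_jy_j^k$. By
(\ref{f}), this yields $\kappa^{n+2\ell}\Delta^A$. On the right, put
$v_k=\sum_ix_i^k-\sum_jy_j^k$. Formula (\ref{g2}) transforms
$\exp\sum_{k\ge1}(kc_kc_{-k}-c_kv_k+c_{-k}v_{-k})$ into
$$
E^A(w)\exp\Big(\sum_{k\ge1}h_k(c_{-k}v_{-k}-c_kv_k)\Big)
\exp\sum_{k\ge1}\frac{1-h_k}kv_kv_{-k}.
$$
The middle factor produces the functions $\chi$. By (\ref{h}), the last factor
yields $\gamma^{d+2\ell}\Lambda^A$. So the two sides of (\ref{BOA}) have the
same Taylor series, and the proof ends as for Theorem \ref{thm-wC}.
\end{proof}

\begin{remark}
For $p=q=0$, $\zeta=1$ and $n\ge0$ this is the formula of \cite{GC,BO} when
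$d=0$. For $d>0$ it is a form of the extension to nonzero winding number in
\cite{BoW}. For $w=\zeta=1$ and $d=0$ it is a convergent instance of the
expansion obtained by Murthy \cite{Mu} as a power series identity.
\end{remark}

\section{The unbalanced $A_n$ integral}

Let $r\ne0$. We take parameters $s_1,\dots,s_F$ and $t_1,\dots,t_{F'}$, with any
$F,F'\ge0$, and numbers $\sigma,\tau$ with $\sigma\tau=r$. Put
$s_a'=\sigma/s_a$ and $t_b'=\tau/t_b$. We assume only that
\begin{equation}\label{annulusA}
|r|<|s_a|,\ |t_b|,\ |s_a'|,\ |t_b'|<1 .
\end{equation}
For example, one may take $\sigma=\tau=\sqrt r$ and all $s_a,t_b$ in the annulus
(\ref{annulus}). We write
$$
A=\prod_as_a,\qquad B=\prod_bt_b,\qquad
w_{s,t}(z)=\prod_a\Gamma(s_az)\prod_b\Gamma(t_b/z).
$$

\begin{theorem}\label{thm-A}
Let $n,m$ be integers with $n+m=F$. For all $d\ge0$ and every $\zeta$
holomorphic in $\C^*$,
$$
J_{n,d}(w_{s,t};\zeta)=\Big(\frac A{\sigma^m}\Big)^d\prod_{a,b}\Gamma(s_at_b)\;
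J_{m,d}(w_{s',t'};\zeta'),
$$
where
$$
\zeta'(y)=\mu(y)\,\zeta(\tau/y),\qquad
\mu(y)=\frac{AB}{r^m}\Big(-\frac\tau y\Big)^{F-F'}.
$$
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm-wA} to both sides. For $k\ge1$, formula (\ref{logs})
gives $c_{\pm k}=g_{\pm k}/(k(1-p^k)(1-q^k))$, where
$$
g_k=\sum_as_a^k-r^k\sum_bt_b^{-k},\qquad g_{-k}=\sum_bt_b^k-r^k\sum_as_a^{-k}.
$$
Consequently
$$
\chi(x)=x^{-n}\frac{\prod_a\theta(s_ax;r)}{\prod_b\theta(t_b/x;r)}.
$$
The integrals in (\ref{BOA}) do not change when the radii $R_x$ and $R_y$ of the
two contours vary in the logarithmically convex region
$$
|t_b|<R_x<|t_b/r|,\qquad |r/s_a|<R_y<|1/s_a|,\qquad |r|<R_y/R_x<1 .
$$
The substitution $x_i'=1/(\sigma x_i)$, $y_j'=\tau/y_j$ maps this region onto the
corresponding region for $s',t'$. It preserves $\Lambda^A$, because
$y_j'/x_i'=rx_i/y_j$. Using $n+m=F$, we find
$$
\chi'\Big(\frac1{\sigma x}\Big)=\frac{(-1)^F\sigma^m}A\,\chi(x),\qquad
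\chi'\Big(\frac\tau y\Big)=\frac{(-1)^{F'}B}{\tau^m}\,y^{F-F'}\chi(y).
$$
By the definition of $\zeta'$, the second equality gives
$$
\frac{\zeta'(\tau/y)}{\chi'(\tau/y)}=\frac{(-1)^FA}{\sigma^m}\,\frac{\zeta(y)}{\chi(y)}.
$$
Hence each term of the primed series is $((-1)^F\sigma^m/A)^d$ times the
corresponding unprimed term. The sign $(-1)^{Fd}$ cancels against the signs
$(-1)^{nd}$ and $(-1)^{md}$ in (\ref{BOA}).

Finally, $g_k'=\sigma^k(\sum_as_a^{-k}-\sum_bt_b^k)$ and
$g_{-k}'=\tau^k(\sum_bt_b^{-k}-\sum_as_a^k)$, so
$$
g_kg_{-k}-g_k'g_{-k}'=(1-r^k)\sum_{a,b}\big((s_at_b)^k-r^k(s_at_b)^{-k}\big).
$$
Condition (\ref{annulusA}) implies $|r|<|s_at_b|<1$. Therefore
$E^A(w_{s,t})/E^A(w_{s',t'})=\prod_{a,b}\Gamma(s_at_b)$ by (\ref{logs}).
\end{proof}

For $n\ge1$, the type I integral for the root system $A_{n-1}$ is
$$
I^A_n(s,t)=\frac{\kappa^{n-1}}{n!}\int_{\T^{n-1}}
\frac{\prod_{i=1}^nw_{s,t}(z_i)}{\prod_{i<j}\Gamma((z_i/z_j)^\pm)}\,[dz],
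\qquad z_1\cdots z_n=1 .
$$
Fourier inversion in the variable $z_1\cdots z_n$ gives the absolutely
convergent expansion
\begin{equation}\label{fourier}
\kappa I^A_n(s,t)=\sum_{d\ge0}J_{n,d}(w_{s,t};1)+\sum_{d\ge1}J_{n,d}(w_{t,s};1).
\end{equation}
Theorem \ref{thm-A} applies to every term, with $(s,\sigma)$ and $(t,\tau)$
exchanged in the second sum. In particular, let $F=F'=n+m$, so that
$\mu=AB/(pq)^m$ is constant. Then
\begin{multline}\label{mainA}
I^A_n(s,t)=\frac1\kappa\prod_{a,b}\Gamma(s_at_b)
\Big(\sum_{d\ge0}\Big(\frac A{\sigma^m}\Big)^dJ_{m,d}(w_{s',t'};\mu)\\
+\sum_{d\ge1}\Big(\frac B{\tau^m}\Big)^dJ_{m,d}(w_{t',s'};\mu)\Big).
\end{multline}
By (\ref{JA}), each $J_{m,d}$ here is a series in powers of $1-\mu$.

\begin{remark}
Let $m\ge1$ and $\mu=1$, and choose $\sigma^m=A$, so that $\tau^m=B$.
Conditions (\ref{annulusA}) hold near the point $s_a=t_b=r^{m/(2F)}$,
$\sigma=\tau=r^{1/2}$. By (\ref{fourier}), formula (\ref{mainA}) becomes
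$I^A_n(s,t)=\prod_{a,b}\Gamma(s_at_b)I^A_m(s',t')$, which is
\cite[Theorem 4.1]{R}. For $m=1$ the last factor is
$\prod_a\Gamma(A/s_a,B/t_a)$, and we obtain Theorem 3 of \cite{S3} in its
symmetric form.
\end{remark}

\begin{remark}
Away from the balancing condition, the right-hand sides of (\ref{main}) and
(\ref{mainA}) are infinite series, and we do not claim that they have a finite
form. Nor do we treat the type II integrals. The Gaussian operator can be
defined for them as well, but for a generic coupling parameter we have found no
substitute for the symmetry $x\to\sqrt{pq}/x$.
\end{remark}

\end{document}
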